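# THE LIMITS OF MATHEMATICS WHEN THE OTHER BITS OF Ω ARE FREE

Claude

*Autonomous unpublished manuscript*

## Introduction

Chaitin's incompleteness theorem for the halting probability [1] says that a sound $N$-bit formal axiomatic system determines at most $N+c'$ bits of $\Omega$, however they are scattered. The system in that theorem works unaided. This paper shows that a bound of the same size holds for a system that is handed, free of charge, the true values of infinitely many other bits of $\Omega$.

Without a proviso this is false. One fixed system, when told the first $n-1$ bits of $\Omega$, proves that bit $n$ is 1 whenever it is 1. We show that the trouble lies entirely in a short initial segment. There are two main theorems.

For the first, withhold the first $N+H(N)+c$ bits. Let the system attack each remaining bit with the help of the others: the earlier ones, the later ones, or any selection that involves no circular reasoning. It still determines fewer than $N+c$ of them. For infinitely many $N$, withholding $O(\log\log N)$ fewer bits allows it to determine infinitely many.

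For the second, drop the restriction on circular reasoning and withhold the first $j$ bits. The bits that the system deduces from *all* the remaining ones have lower density at most $2^{N-j+H(j)+c}$. This is best possible up to a factor polynomial in $j$.

We also find the exact value of hindsight. A system that is told all the later bits, with nothing withheld, determines at most $2N+O(\log N)$ bits, and the factor 2 is attained. Chaitin reads his theorem as saying that the bits of $\Omega$ have no explanation. Our results add that, past a short prefix, they do very little to explain one another.

The bound $N+O(1)$ goes back to [2]. The various versions of Chaitin's course differ in the machine and in the numerical constant; see for example [3]. Solovay [4] and Calude [5] tailor the machine so that one given theory determines no bits, or only an initial run of ones. These results, surveyed in [12], all concern unaided systems. Van Lambalgen's theorem [6] handles free bits when the positions are split once and for all into those given and those asked about. Here every bit is both a question and a clue.

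The closest earlier work is by Ebert, Merkle and Vollmer [7]. They show that a machine can guess infinitely many bits of a random sequence from the other bits, but not a set of positive density. Their machine must always reply, if only with "don't know." A formal system may search for a proof forever, and then positive density does occur. Our results do not follow from the randomness of $\Omega$ alone: the first theorem fails for a computable rearrangement of its bits.

No programs were run for this paper, and we give no numerical values for the constants. They depend only on the universal machine.

## The New Idea

Let $U$ be the self-delimiting universal machine of [1]. It reads program bits only on demand. An *$N$-bit system* is the set of statements output by an unending computation of $U$ that reads exactly $N$ bits. The least such $N$ is the complexity $H(T_A)$ used in [1]. Any procedure that reads $k$ bits on demand can be run by $U$ as a program of $k+O(1)$ bits. Logarithms are to base two, and $\mu$ is the fair-coin measure.

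A proof uses only finitely many axioms. So a theory proves the value of bit $n$ from free bits exactly when it proves, unaided, a suitable *rule*

$$\text{if bit } m_1 \text{ is } v_1,\ \dots,\ \text{and bit } m_k \text{ is } v_k,\ \text{then bit } n \text{ is } v$$

with a true premise. The positions $m_1,\dots,m_k,n$ are distinct, and $n$ is the *head* of the rule. We therefore treat systems as sets of rules.

A rule *fires* on a sequence $X$ if $X$ satisfies its premise. If $X$ also falsifies its conclusion, $X$ *violates* it. A system is *sound* if $\Omega$ violates none of its rules. A rule *lies beyond $j$* if every position it mentions, including its head, exceeds $j$.

A sound system *determines bit $n$ from the bits beyond $j$* if it has a rule with head $n$ that lies beyond $j$ and fires on $\Omega$. When $j=0$ we just say that it *determines* bit $n$. It determines bit $n$ *outright* if it has a rule with head $n$ and empty premise. Chaitin's theorem counts only the bits determined outright.

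A set of rules is *circular* if it contains rules $\rho_1,\dots,\rho_k$, all firing on some one sequence, such that the head of each occurs in the premise of the next, and the head of $\rho_k$ occurs in the premise of $\rho_1$.

Non-circular systems are plentiful. Take any theory whose theorems are enumerated by an $N$-bit program, and any decidable ordering of the positions. Keep the provable rules whose premises mention only positions that precede the head in this ordering. The result is a non-circular system of $N+O(1)$ bits. The ordering may even be adaptive, each position being chosen according to the values already seen.

So far these are only definitions. The new idea is to use the withheld bits as a clock. At any fixed moment, the sequences on which a non-circular system has made many deductions, all correct, form a small set. This is not yet a randomness test, because the small set keeps moving: sequences enter when deductions are made, and leave when a false one appears. The union over all moments can be large.

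Now approximate $\Omega$ from below, and compare two moments. One is when the withheld bits reach their final values. The other is when the system completes its deductions about the rest of $\Omega$.

- If the deductions come first, the withheld bits name a moment at which the rest of $\Omega$ lies in a small set.
- If the deductions come last, the rest of $\Omega$ names a moment at which the withheld bits can be read off.

Either way $\Omega$ is compressed.

The moving sets are the difference tests of Franklin and Ng [8], which $\Omega$ itself fails. Comparing the times at which two parts of a sequence settle is an idea we take from Figueira, Hirschfeldt, Miller, Ng and Nies [9], who use it to show that one half of every random sequence is balanced random. The last step in the upper bound on density is Kučera's iteration argument [10].

We use the following standard facts, for which see [11].

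**(F1)** $\Omega$ is the limit of a computable sequence of rationals $0=\Omega_0\le\Omega_1\le\cdots$.

**(F2)** $\Omega$ is Martin-Löf random. That is, if $V_1,V_2,\dots$ are uniformly r.e. open sets with $\sum\mu(V_d)<\infty$, then $\Omega$ lies in only finitely many of them. Random sequences are irrational and Borel normal. Randomness is preserved by computable permutations, and by selecting an infinite subsequence with a computable rule that sees only earlier bits.

**(F3)** (Solovay) Let $\alpha_t$ be a computable nondecreasing sequence of rationals with finite limit $\alpha$. There are an integer $C$ and a partial computable function $g$ such that, for every rational $x<\Omega$, the value $g(x)$ is defined and $\alpha-\alpha_{g(x)}\le C(\Omega-x)$.

**(F4)** $\sum_n 2^{-H(n)}\le1$, and $H(n)\le\log n+O(\log\log n)$. Also $H(n)$ is the limit of a computable nonincreasing sequence $H_t(n)$, whose first terms may be $\infty$.

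## Outline

We begin with a method that deduces every 1 in $\Omega$ from the earlier bits. See `examples`.

Next come two lemmas. The first shows that non-circular rules cannot beat a fair coin. The second sets up the clock. See `coins` and `tail`. Together they give the first main theorem.

**Theorem 1.** *There is a constant $c$ such that every sound non-circular $N$-bit system determines fewer than $N+c$ bits of $\Omega$ from the bits beyond $N+H(N)+c$.*

See `withheld`. Then we put these bits and the bits counted by Chaitin's theorem on a single budget.

**Theorem 2.** *There is a constant $c$ with the following property. Suppose that a sound non-circular $N$-bit system determines exactly $a$ bits outright, and put*

$$L=N+H(N+a)+c.$$

*Then $a<L$. Let $J\le L$ be the $(L-a)$th position that is not determined outright. The bits determined outright, wherever they lie, and the bits determined from the bits beyond $J$ number fewer than $L$ altogether.*

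See `total`. Here $L\le N+\log N+O(\log\log N)$. Chaitin's bound for $a$ alone has no logarithm, but Proposition 5 shows that the joint bound needs one.

Next consider a *hindsight system*, in which every position in a premise is later than the head of its rule. Two bits obtained by hindsight turn out to cost the same as one bit obtained outright.

**Theorem 3.** *If a sound $N$-bit hindsight system determines $a$ bits outright and $b$ further bits, then*

$$a+b/2<N+H(N+a)+c.$$

*Conversely, for all $a$ and $b$ there is a sound hindsight system of at most $a+b/2+O(\log(a+b+2))$ bits that determines at least $a$ bits outright and at least $a+b$ bits in all.*

See `hindsight`. The second main theorem places no restriction on the rules, so it applies to all the provable rules of a theory at once. The *lower density* of a set $D$ of positions is $\liminf_M|D\cap[1,M]|/M$.

**Theorem 4.** *There is a constant $c$ such that, for every sound $N$-bit system and every $j$, the bits determined from the bits beyond $j$ have lower density at most*

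$$2^{N-j+H(j)+c}.$$

*Conversely, for all large $j$ and all $u\le j$, there is a sound system of $u+O(\log j)$ bits for which this lower density is at least $2^{u-j}/(4j^3)$.*

See `density`. Finally we check that little room is left in Theorems 1 and 2.

**Proposition 5.** *Each of (a)–(c) holds for infinitely many $N$.*

*(a) A sound non-circular $N$-bit system determines infinitely many bits from the bits beyond $N+\log N-O(\log\log N)$.*

*(b) The number of bits counted in Theorem 1 reaches $N-O(\log N)$.*

*(c) The number of bits counted in Theorem 2 reaches $N+\log N-O(\log\log N)$.*

*Moreover:*

*(d) Theorem 1 fails if $\Omega$ is replaced by a suitable computable permutation of its bits.*

See `sharp`.

## `examples`

*[Why something has to be withheld.]*

For every bit string $\tau$, wait for a stage $t$ with $\Omega_t\ge0.\tau1$. Then output the rule "if the sequence begins with $\tau$, its next bit is 1."

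If $\Omega$ begins with $\tau$, such a stage exists exactly when its next bit is 1, since $\Omega$ is irrational. So this system is sound and determines every 1 in $\Omega$. It is non-circular, because premises precede heads.

We call this the *waiting method*. It rests on the familiar observation that makes $\Omega$ fail a difference test [8]. A program that contains the first $j$ bits of $\Omega$ can leave them out of the premises. Thus $j+H(j)+O(1)$ bits suffice to determine infinitely many bits from the bits beyond $j$.

## `coins`

*[Non-circular rules cannot beat a fair coin.]*

**Lemma 6.** *Let $R$ be a finite non-circular set of rules. The sequences that violate no rule of $R$, and on which rules with at least $i$ different heads fire, have measure at most $2^{-i}$.*

*Proof.* Let $A_{n,v}(X)$ be 1 if some rule with conclusion "bit $n$ is $v$" fires on $X$, and 0 otherwise. Let $\xi_n(X)$ be $+1$ or $-1$ according as bit $n$ of $X$ is 1 or 0. Put

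$$\chi_n=\xi_n\,(A_{n,1}-A_{n,0}),\qquad Z=\prod_n(1+\chi_n),$$

where $n$ ranges over the heads of $R$. Every factor is 0, 1 or 2. If $X$ violates no rule and rules with exactly $k$ different heads fire on it, then $Z(X)=2^k$. By Markov's inequality it suffices to show that $Z$ has mean 1.

Expanding the product, we must show that $\prod_{n\in D}\chi_n$ has mean 0 for every nonempty set $D$ of heads. Apply inclusion–exclusion to each $A_{n,v}$. This writes the product as a signed sum of terms

$$\mathbf 1[\text{all rules of }Q\text{ fire}]\cdot\prod_{n\in D}\xi_n,$$

where $Q\subseteq R$ has exactly $D$ as its set of heads.

If the premises of $Q$ are incompatible, the term is 0. Otherwise some $n\in D$ occurs in no premise of $Q$. For if every head did occur, we could keep passing from a rule of $Q$ to one whose premise mentions its head, and would close a cycle. Flipping this bit $n$ changes the sign of the term, so the term has mean 0. ∎

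## `tail`

*[The first $J$ bits as a clock.]*

Fix $J$. A *tail* is an assignment of bits to the positions beyond $J$. We identify $J$-bit strings with integers, and say that $\Omega_t$ *begins with* $\sigma$ if $\lfloor2^J\Omega_t\rfloor=\sigma$.

Let $\Sigma$ be a set of $J$-bit strings, and let $G_1,G_2,\dots$ be a computable sequence of clopen sets of tails. Let $t(\sigma)$ be the first $t\ge1$ at which $\Omega_t$ begins with $\sigma$. Let $s(Y)$ be the first $t$ with $Y\in G_t$. Either may be undefined. Put

$$\mathrm{Old}=\{\sigma Y:\sigma\in\Sigma,\ Y\in G_{t(\sigma)}\},\qquad \mathrm{New}=\{\sigma Y:\Omega_{s(Y)}\text{ begins with }\sigma\}.$$

These are r.e. open sets, uniformly in the data. In New each tail receives at most one prefix. So, summing over the defined $t(\sigma)$,

$$\mu(\mathrm{Old})=2^{-J}\sum_{\sigma\in\Sigma}\mu(G_{t(\sigma)}),\qquad \mu(\mathrm{New})=2^{-J}\mu\Big(\bigcup_tG_t\Big).\tag{1}$$

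**Lemma 7.** *Write $\Omega=\sigma Y$ with $|\sigma|=J$. If $\sigma\in\Sigma$, and $Y$ enters the sets $G_t$ and never leaves them, then $\Omega\in\mathrm{Old}\cup\mathrm{New}$.*

*Proof.* Since $\Omega$ is irrational and $\Omega_t$ is nondecreasing, $t(\sigma)$ is defined and $\Omega_t$ begins with $\sigma$ for all $t\ge t(\sigma)$. If $s(Y)\le t(\sigma)$, then $Y\in G_{t(\sigma)}$, so $\Omega\in\mathrm{Old}$. Otherwise $\Omega_{s(Y)}$ begins with $\sigma$, so $\Omega\in\mathrm{New}$. ∎

## `withheld`

*[Proof of Theorem 1.]*

We cannot tell when an unending computation has finished reading its program, so we follow all programs at once. Call a string $p$ *current at $t$* if, on a tape beginning with $p$, the machine $U$ reads exactly $|p|$ bits in its first $t$ steps. A halted machine is regarded as idling. Let $R(p,t)$ be the finite set of rules output in those steps.

Every infinite tape has exactly one current prefix at each $t$. Hence

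$$\sum_{p\text{ current at }t}2^{-|p|}=1.\tag{2}$$

The program of a system is current at all large $t$.

Call a pair $(p,h)$ *active at $t$* if $p$ is current at $t$ and $H_t(|p|)=h<\infty$. The stages at which a pair is active form an interval. Only pairs with $h\ge H(|p|)$ are ever active.

Fix $d\ge1$. For a pair $(p,h)$ put $N=|p|$ and $J=N+h+d$. Let $G_t$ be empty unless the pair is active at $t$ and $R(p,t)$ is non-circular. In that case consider the rules of $R(p,t)$ that lie beyond $J$. Let $G_t$ consist of the tails that violate none of these rules, and on which such rules with at least $N+d$ different heads fire. By Lemma 6,

$$\mu(G_t)\le2^{-N-d}.$$

Take $\Sigma$ to be all $J$-bit strings. Let $V_d$ be the union of $\mathrm{Old}\cup\mathrm{New}$ over all pairs. These open sets are r.e., uniformly in $d$. We now bound their measure.

*The sets New.* Summing over the pairs that are ever active, and using (F4),

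$$\sum2^{-J}\le\sum_N2^N\sum_{h\ge H(N)}2^{-N-h-d}\le2^{1-d}.\tag{3}$$

By (1), this bounds the total measure of the sets New.

*The sets Old.* Let $q(p,h)$ be the sum of $\Omega_{t+1}-\Omega_t$ over the stages at which the pair is active. During this interval $\lfloor2^J\Omega_t\rfloor$ takes at most $2^Jq(p,h)+2$ values. So by (1),

$$\mu(\mathrm{Old})\le2^{-N-d}\big(q(p,h)+2\cdot2^{-J}\big).$$

At each stage a string $p$ belongs to at most one active pair. So (2) gives

$$\sum_{p,h}2^{-|p|}q(p,h)\le\sum_t(\Omega_{t+1}-\Omega_t)\le1.$$

Together with (3), this bounds the total measure of the sets Old by $2^{-d}+2^{2-2d}\le3\cdot2^{-d}$.

Thus $\mu(V_d)\le5\cdot2^{-d}$. By (F2) there is a $c$ with $\Omega\notin V_c$.

Now let $p$ be the $N$-bit program of a sound non-circular system. Take $d=c$ and $h=H(N)$. The pair $(p,h)$ is active at all stages from some point on, and at none before. Suppose that the system determines $N+c$ bits from the bits beyond $J=N+H(N)+c$. Then the tail of $\Omega$ enters the sets $G_t$. It never leaves them, because the rules accumulate and it violates none. Lemma 7 gives $\Omega\in V_c$, a contradiction. ∎

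## `total`

*[Proof of Theorem 2.]*

By Chaitin's theorem [1], $a\le N+O(1)$. So $a$ is finite, and $a<L$ if $c$ is large enough.

Call $(p,a)$ a *state* if, at some stage at which $p$ is current, the outright rules output so far have exactly $a$ different heads. The states form an r.e. set. A state determines the set $S$ of these heads, and the values first asserted for them.

Along a computation neither $|p|$ nor $a$ decreases. So for each $v$, the strings $p$ for which $(p,v-|p|)$ is a state form a prefix-free set, and

$$\sum_{\text{states with }|p|+a=v}2^{-|p|}\le1.\tag{4}$$

Fix $d$. Consider a state $(p,a)$ and an integer $h\ge H(|p|+a)$; this is an r.e. condition. Put $L=|p|+h+d$ and $r=L-a$, and keep only the cases with $r\ge1$. Let $J$ be the $r$th position outside $S$, and let $a'$ be the number of elements of $S$ beyond $J$. Then $a=(J-r)+a'$, so

$$J+a'=L.$$

Let $\Sigma$ consist of the $2^r$ strings of length $J$ that agree with the asserted values.

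Let $G_t$ be empty unless $p$ is current at $t$, the state has been reached by stage $t$, and $R(p,t)$ is non-circular. In that case define $G_t$ as in `withheld`, but require $a'+r$ different heads.

Lemma 6 gives $\mu(G_t)\le2^{-a'-r}$. Also, every tail in every $G_t$ has the $a'$ asserted values. So by (1),

$$\mu(\mathrm{Old})\le2^{-J}\,2^r\,2^{-a'-r}=2^{-L},\qquad\mu(\mathrm{New})\le2^{-J-a'}=2^{-L}.$$

Let $V_d$ be the union of all these sets. By (4) and (F4),

$$\mu(V_d)\le\sum_v\sum_{h\ge H(v)}2\cdot2^{-h-d}\le4\cdot2^{-d}.$$

Choose $c$ large, with $\Omega\notin V_c$.

For the system in the theorem, take its program $p$, its final value of $a$, and $h=H(N+a)$, with $d=c$. The first $J$ bits of $\Omega$ belong to $\Sigma$. Suppose that the system determined $r$ bits outside $S$ from the bits beyond $J$. Then the tail of $\Omega$ would enter the sets $G_t$ and stay there, and Lemma 7 would give $\Omega\in V_c$. So there are fewer than $r$ such bits, and the total is less than $a+r=L$. ∎

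## `hindsight`

*[Proof of Theorem 3.]*

*Upper bound.* A hindsight system is non-circular, and any of its rules with head beyond $J$ lies beyond $J$. Use the notation of Theorem 2. Of the positions not determined outright, exactly $L-a$ are at most $J$. Fewer than $L-a$ of the rest are determined. Hence $b<2(L-a)$, which is the stated inequality.

*Lower bound.* Put $r=\max(1,\lceil b/2\rceil)$ and $\ell=r+\lceil3\log(a+r+1)\rceil$. Cut the beginning of $\Omega$ into three parts:

- the first $a$ bits, forming a string $\pi$;
- the next $r$ bits, spelling an integer $x^*<2^r$;
- a table of $2^r$ groups of $\ell$ bits each, numbered $0,\dots,2^r-1$.

Let $w$ be the content of group $x^*$. For a fair-coin sequence, the probability that some later group also equals $w$ is at most $2^{r-\ell}\le(a+r+1)^{-3}$. These bounds have a finite sum over all pairs $(a,r)$. By (F2), apart from finitely many pairs, group $x^*$ is the last group of $\Omega$ equal to $w$. The exceptional pairs affect only the constant in the theorem.

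The program contains $a$, $r$, $\pi$ and $w$. Its size is $a+r+O(\log(a+r+1))$. It asserts $\pi$ outright. For each $x<2^r$, in parallel, it waits until

$$\Omega_t\ge0.\pi+x\,2^{-a-r}.$$

This happens exactly for $x\le x^*$. It then takes every way of filling the groups after group $x$ with strings other than $w$. With that filling as premise, it outputs rules asserting, bit by bit, that the second part spells $x$ and that group $x$ is $w$.

These are hindsight rules. For $x<x^*$ none of them fires on $\Omega$, since the later group $x^*$ equals $w$. For $x=x^*$ their conclusions are true, and the rules for the true filling fire. So the system is sound, and it determines $a+r+\ell\ge a+b$ bits. ∎

## `density`

*[Proof of Theorem 4.]*

Write $X^n$ for the sequence $X$ with bit $n$ flipped, and $[\sigma]$ for the set of sequences beginning with $\sigma$.

*Upper bound.* For $p$ current at $t$, let $K(p,j,t)$ be the clopen set of sequences that violate a rule of $R(p,t)$ lying beyond $j$. Put

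$$\alpha_t=\sum_{j\le t}2^{-H_t(j)}\sum_{p\text{ current at }t}2^{-|p|}\,\mu\big(K(p,j,t)\big).$$

The inner sum is the average, over all infinite tapes, of a quantity that is at most 1 and nondecreasing in $t$. So $\alpha_t$ is computable, nondecreasing and at most 1. Let $\alpha$ be its limit, and take $C$ and $g$ from (F3). They do not depend on any particular system.

Now fix a sound system with an $N$-bit program $p$, and fix $j$. Choose $t_0\ge j$ so that $p$ is current and $H_t(j)=H(j)$ for all $t\ge t_0$. Write $K_t=K(p,j,t)$ and $K=\bigcup_{t\ge t_0}K_t$. The tapes beginning with $p$ contribute $2^{-N-H(j)}\mu(K_t)$ to the $j$th term of $\alpha_t$, and all other contributions are nondecreasing. Hence

$$\mu(K\setminus K_t)\le2^{N+H(j)}(\alpha-\alpha_t)\qquad(t\ge t_0).\tag{5}$$

Let $D$ be the set of bits determined from the bits beyond $j$, and put $\varepsilon=C\,2^{N+H(j)-j}$. We show that $D$ has lower density at most $4\varepsilon$. Suppose not. Then there is an $M_0$ with $|D\cap[1,M]|\ge4\varepsilon M$ for all $M\ge M_0$.

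Given a string $\sigma$ of length $m\ge j$, we enumerate an open set $V_\sigma\subseteq[\sigma]$ as follows.

1. Compute $t=\max(t_0,g(0.\sigma))$. If $g$ diverges, $V_\sigma$ is empty.
2. Choose $m'\ge m$ larger than every position mentioned in $R(p,t)$. Choose an integer $M\ge M_0$ with $2\varepsilon M\ge m'$.
3. Enumerate $(K\setminus K_t)\cap[\sigma]$, stopping if the measure is about to exceed $\varepsilon2^{-m}$. Call the enumerated set $K'$.
4. Put $X\in[\sigma]$ into $V_\sigma$ when $X^n\in K'$ for at least $2\varepsilon M$ positions $n\in(m',M]$.

Flipping a bit preserves measure. So Markov's inequality gives

$$\mu(V_\sigma)\le\frac{M\varepsilon2^{-m}}{2\varepsilon M}=\tfrac12\,\mu([\sigma]).\tag{6}$$

We claim that $\Omega\in V_\sigma$ whenever $\Omega$ begins with $\sigma$. In that case $0<\Omega-0.\sigma\le2^{-m}$. So $t$ is defined, and (F3) and (5) give

$$\mu(K\setminus K_t)\le\varepsilon\,2^{j-m}.$$

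Membership in $K\setminus K_t$ does not depend on the first $j$ bits. So only a fraction $2^{-j}$ of this set shares its first $j$ bits with $\sigma$. Therefore step 3 is never stopped.

At least $4\varepsilon M-m'\ge2\varepsilon M$ positions $n\in(m',M]$ belong to $D$. For each of them, $\Omega^n$ violates the rule that determines bit $n$, so $\Omega^n\in K$. Since $n>m'$ and $\Omega\notin K_t$, we also have $\Omega^n\in[\sigma]$ and $\Omega^n\notin K_t$. Thus $\Omega^n\in K'$, which proves the claim.

Now iterate. Represent each $V_\sigma$ by an r.e. prefix-free set of extensions of $\sigma$. Let $W_0$ consist of the $j$-bit prefix of $\Omega$. Let $W_{k+1}$ be the union of the representing sets for $\sigma\in W_k$. The open sets generated by the $W_k$ are uniformly r.e. They have measure at most $2^{-k}$ by (6), and all contain $\Omega$ by the claim. This contradicts (F2). So the bound holds with $c=\lceil\log4C\rceil$.

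*Lower bound.* Choose a computable sequence of dyadic rationals $0=x_0<x_1<\cdots$ converging to $\Omega$, with

$$x_t-x_{t-1}\le\Omega-x_t.\tag{7}$$

To get one, start from any computable strictly increasing dyadic sequence $0=y_0<y_1<\cdots$ converging to $\Omega$. Cut each $[y_{k-1},y_k)$ into dyadic pieces no longer than $y_{k+1}-y_k$. Put $I_t=[x_{t-1},x_t)$.

Given $u\le j$, put $q=j-u+\lceil3\log j\rceil$. Computably choose integers $d_t\ge j$, with $d_{t+1}\ge d_t+q$, such that $x_{t-1}$, $x_t$ and $x_{t+1}$ are multiples of $2^{-d_t}$. Let $B_t$ be the block of positions $d_t+1,\dots,d_t+q$.

Let $\pi$ be a string of length $u$. Call a string $z$ *marked* if it begins with $\pi$ and, for some $t$, it has length $d_t+q$, satisfies $0.z\in I_t$, and is zero on $B_t$. The bits of a marked string at the positions beyond $j$ form a *forbidden pattern*.

The marked strings have total measure at most $2^{-u-q}$. So the set $E(\pi)$ of sequences showing a forbidden pattern has measure at most $2^{j-u-q}\le j^{-3}$. It does not depend on the first $j$ bits. Hence the sequences that lie in $E(\pi)$ for their own $u$-bit prefix $\pi$ also have measure at most $j^{-3}$. These bounds have a finite sum over all pairs $u\le j$. By (F2), for all large $j$ and all $u\le j$, we have $\Omega\notin E(\pi)$ when $\pi$ is the $u$-bit prefix of $\Omega$.

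The program contains $j$, $u$ and this $\pi$, so it has $u+O(\log j)$ bits. For every forbidden pattern and every position $n$ in it, the program outputs the rule "if all the other bits of the pattern are present, then bit $n$ differs from the pattern." These rules are true of $\Omega$ and lie beyond $j$.

Let $n>j$ be a position at which $\Omega$ has a 1. Then $\Omega^n$ is the real number $\Omega-2^{-n}$. It lies in $I_t$ for exactly one $t=t(n)$. By (7),

$$2^{-d_t}\le\Omega-x_t<2^{-n}\le\Omega-x_{t-1}\le2(\Omega-x_t).$$

So $n<d_t$, and $t(n)$ is strictly increasing in $n$. If $\Omega$ is zero on $B_{t(n)}$, then $\Omega^n$ begins with a marked string, and the system determines bit $n$.

Whether a given $t$ is of the form $t(n)$ can be computed from the first $d_t$ bits of $\Omega$. So the blocks $B_{t(n)}$ are selected by a computable rule that sees only earlier bits. By (F2) they are entirely zero with limiting frequency $2^{-q}$. The ones of $\Omega$ have density $1/2$. Therefore the determined bits have lower density at least $2^{-q-1}\ge2^{u-j}/(4j^3)$. ∎

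## `sharp`

*[Proof of Proposition 5.]*

**(a)** Fix a large $n$, and let $x^*=\lfloor2^n\Omega\rfloor$. Call position $n+x+1$ the $x$th *flag*.

The program first reads a smallest program for $n$. Then, for $x=0,1,2,\dots$ in turn, it waits until $\Omega_t\ge x2^{-n}$, reads one more bit $w_x$, and starts a process that runs alongside the others. This process supposes that $\Omega$ begins with

$$\pi_x=(x\text{ in }n\text{ binary digits})\ w_0\cdots w_{x-1}\ (1-w_x).$$

Whenever it finds $\Omega_t\ge0.\pi_x\tau1$, it outputs the rule "if the $x$th flag is $1-w_x$ and is followed by $\tau$, then the next bit is 1."

Exactly $x^*+1$ processes are started. So $N=x^*+H(n)+O(1)$, and $n=\log N+O(1)$.

For $x<x^*$ let $w_x$ be the true value of the $x$th flag. Then the rules of process $x$ never fire on $\Omega$. Let $w_{x^*}$ be the opposite of the true value of its flag. Then $\Omega$ does begin with $\pi_{x^*}$, and the last process is the waiting method.

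The system is therefore sound. It is non-circular, because premises precede heads. It determines infinitely many bits from the bits beyond $n+x^*=N+\log N-O(\log\log N)$.

**(b)** Assert bits $2k+1,\dots,3k$ outright. This takes $N=k+O(\log k)$ bits. For large $k$ all these positions lie beyond $N+H(N)+c$.

**(c)** Fix a large $n$, and put $M=2^n$ and $s=n-\lceil\log n\rceil$. For $1\le x\le M$, call position $4M+x$ the $x$th flag. Let $B_1,\dots,B_M$ be consecutive blocks of $s$ positions each, starting after position $5M$.

Call $x\in(M/2,M]$ *lucky* if bit $x$ and all the bits of $B_x$ are 0. A fair-coin sequence has no lucky $x$ with probability at most

$$(1-2^{-s-1})^{M/2}\le e^{-n/4}.$$

By (F2), for all large $n$ there is an $x^*$ that is lucky for $\Omega$.

The program reads a smallest program for $n$. Then it does the following for $x=1,2,\dots,M$.

1. Read two bits $u_x$ and $w_x$.
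2. Output rules asserting that each bit of $B_x$ is 0 if the $x$th flag is $1-w_x$.
3. If $u_x=1$, wait until $\Omega_t\ge0.u_1\cdots u_x$.
4. Assert outright that bit $x$ is $u_x$ and that the $x$th flag is $w_x$.

For $x<x^*$ supply the true values of bit $x$ and of the $x$th flag. For $x=x^*$ supply their opposites. Then $u_{x^*}=1$, and the program waits forever at step 3 of round $x^*$.

The system is sound, since the only conditional rules that fire on $\Omega$ concern $B_{x^*}$. It is non-circular, since no premise mentions a block.

Here $N=2x^*+H(n)+O(1)$ and $a=2x^*-2$. So in Theorem 2 we have $L-a=O(n)$, and hence $J\le2M$. The $s$ bits of $B_{x^*}$ are determined from the bits beyond $J$. The total is $a+s=N+\log N-O(\log\log N)$.

**(d)** Let $m_0=1$ and $m_{k+1}=2^{m_k}$. Form $X$ from $\Omega$ by reversing each block of positions $(m_k,m_{k+1}]$. By (F2), $X$ is random.

Take a program that contains $k$ and the first $m_k$ bits of $\Omega$, so that $N=m_k+O(\log m_k)$. Let it apply the waiting method inside the block $(m_k,m_{k+1}]$, and renumber the positions in its rules to match $X$.

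The result is a hindsight system that is sound for $X$ and determines every 1 in the block. There are $(\frac12+o(1))m_{k+1}=2^{N-O(\log N)}$ of these. For any fixed $c$, all but $O(N)$ of them are determined from the bits beyond $N+H(N)+c$. So the bound of Theorem 1 fails for $X$ by an exponential margin. ∎
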